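\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}

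\begin{document}
\title[Symmetries of Yang-Mills fields on manifolds]{Generalized symmetries of
Yang-Mills fields with an arbitrary structure group on pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized symmetries of the Yang-Mills equations are classified for every
finite dimensional real Lie algebra $\fg$ and on every connected pseudo-Riemannian
manifold of dimension $n\geq3$. Up to a generalized gauge symmetry, each is a sum of
four terms. The first is built from the centroid of $\fg$ and from homothetic vector
fields, or conformal Killing vector fields if $n=4$. The others are a derivation of
$\fg$, a Maxwell field with values in the center of $\fg$, and a linear symmetry
operator of Maxwell's equations acting from $\fg/[\fg,\fg]$ to the center. Hence all
symmetries are equivalent to first order ones if $\fg$ is perfect or has trivial
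center, and on flat space this condition is also necessary. For semi-simple $\fg$,
every local conservation law is shown to come from a stress-energy tensor and from
the cohomology of the manifold.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A generalized symmetry of a system of differential equations assigns to each solution
a solution of the linearized system, by a formula involving finitely many derivatives
at a point. Such symmetries produce the local conservation laws of Noether's theorem
\cite{Olver}, and symmetries of arbitrarily high order are typical of linear and of
integrable equations \cite{MSS}. For the Yang-Mills equations, the problem of finding
all generalized symmetries and conservation laws goes back to Tsujishita
\cite{Tsujishita}.

In this paper we classify the symmetries in every dimension $n\geq3$, with no
condition on the Lie algebra or on the signature or curvature of the metric. The
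answer is explicit except for one term, which consists of linear symmetry operators
of Maxwell's equations and occurs only for certain Lie algebras. For semi-simple Lie
algebras we also classify the conservation laws.

The closest earlier result is due to Pohjanpelto \cite{Pohjanpelto}, who treated
semi-simple Lie algebras on four dimensional Minkowski space. He proved that, modulo
gauge symmetries, there are only the conformal symmetries of the simple factors and
their images under the complex structures of these factors. Natural symmetries had
been classified by Torre \cite{Torre}, and point symmetries are studied in
\cite{Marchildon}. For Maxwell's equations, written in terms of the field strength,
the generalized symmetries on Minkowski space are given in \cite{PA}, and symmetry
operators of order two on four dimensional curved spacetimes in \cite{KMW},
\cite{ABB}. In arbitrary dimension, Movshev \cite{Movshev} and Herscovich and Solotar
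\cite{HS} computed the outer derivations of the Yang-Mills algebra. This is an
algebraic counterpart of our problem, which concerns flat space and polynomial
formulas independent of the Lie algebra.

As for conservation laws, Anco \cite{Anco} studied them on Minkowski space by combining
\cite{Pohjanpelto} with a formula that recovers the currents of non-zero scaling
weight. The work on local BRST cohomology in \cite{BBH}, \cite{BB} describes the
structure of conserved currents in a large class of gauge theories, but takes a basis
of the gauge invariant currents as given.

The proof in \cite{Pohjanpelto} is a calculation with two-component spinors on flat
space. We instead linearize the determining equations, as in the theory of formal
symmetries \cite{MSS}, and examine the first two transport equations of geometrical
optics. The first shows that the transverse part of the symbol of a symmetry does not
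depend on the field. For a symmetry of order $p\geq2$, the second shows that this
symbol is invariant under the complex rotation group, up to abelian terms. A boost
multiplies it by $e^{pt}$, so it must vanish. The mechanism is a classical relative of
the Coleman-Mandula theorem \cite{CM}.

To state the results, let $(M,g)$ be a connected smooth pseudo-Riemannian manifold of
dimension $n\geq3$. Consider the vector fields $\xi$ with
$\mathcal L_\xi g=2\lambda g$ for some function $\lambda$, and put
\[
\fk=\{\xi:(n-4)\,d\lambda=0\},\qquad \fk_0=\{\xi:(n-4)\lambda=0\}.
\]
If $n=4$, both spaces consist of the conformal Killing vector fields. Otherwise they
consist of the homothetic and of the Killing vector fields, respectively. Let $L_0$ be
the Maxwell operator on one-forms, and let $\cS$ be the space of its symmetry
operators, that is, of linear differential operators $P$ on one-forms such that
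$L_0P=P'L_0$ for some differential operator $P'$.

Let $\fg$ be a finite dimensional real Lie algebra with center $\fz$. Its centroid
$\Gamma$ consists of the endomorphisms of $\fg$ that commute with $\ad\fg$. We put
\[
\Gamma_0=\{T\in\Gamma:T[\fg,\fg]=0\}=\Hom(\fg/[\fg,\fg],\fz).
\]
We write $A$ for the $\fg$-valued potential, $F$ for its field tensor, and $\nabla$
for the covariant derivative. As usual, an identity is said to hold on solutions if it
holds on the infinitely prolonged solution manifold.

\begin{theorem}\label{T:main}
A differential function $Q_i$ is a generalized symmetry of the $\fg$-valued
Yang-Mills equations on $(M,g)$ if and only if, on solutions,
\begin{equation}\label{E:main}
Q_i=\nabla_iX+\xi^jF_{ji}+\Theta A_i+v_i+(\cP A)_i,
\end{equation}
where $X$ is a $\fg$-valued differential function, $\xi\in\fk\otimes\Gamma$, $\Theta$
is a derivation of $\fg$, $v$ is a $\fz$-valued one-form on $M$ with $L_0v=0$, and
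$\cP\in\cS\otimes\Gamma_0$.
\end{theorem}

Two symmetries are called equivalent if they differ on solutions by a generalized
gauge symmetry $\nabla X$.

\begin{corollary}\label{C:main}
{\rm(i)} If $\fg=[\fg,\fg]$ or $\fz=0$, then every generalized symmetry is equivalent
to one of order at most one.

{\rm(ii)} If $\fz=0$, then the space of equivalence classes of symmetries is
$(\fk\otimes\Gamma)\oplus(\Der\fg/\ad\fg)$. If $\fg$ is semi-simple, then every
symmetry equals $\nabla_iX+\xi^jF_{ji}$ on solutions, where
$\xi\in\fk\otimes\Gamma$ is unique and $X$ is unique on solutions.

{\rm(iii)} If $\fg\neq[\fg,\fg]$ and $\fz\neq0$, then on flat $\bR^n$ there is, for
each $p\geq1$, a symmetry of order $p$ that is not equivalent to one of lower order.
\end{corollary}

The centroid of a semi-simple Lie algebra is spanned by the projections onto the
simple ideals and by the complex structures of those ideals that have one
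\cite[Proposition 2.2]{Pohjanpelto}. Thus the main theorem of \cite{Pohjanpelto} is
the semi-simple case of (ii) on four dimensional Minkowski space. We do not use that
theorem. Theorem \ref{T:main} also covers the reductive algebras, such as
$\mathfrak u(N)$, and for $\fg=\bR$ it says that every symmetry of Maxwell's equations
is equivalent to one that is affine in the field.

A conserved current is a differential function $\Psi^i$ whose total divergence
$D_i\Psi^i$ vanishes on solutions. It is trivial if on solutions it equals
$D_j\Lambda^{ij}$ for a skew-symmetric differential function $\Lambda^{ij}$.

\begin{theorem}\label{T:cons}
Let $\fg$ be semi-simple with Killing form $\kappa$, and let $M$ be oriented. Every
conserved current of the Yang-Mills equations is the sum of a trivial current, a
divergence-free vector field on $M$, and a current
\[
\Psi[\xi]^i=\kappa(\xi^jF_{jl},F^{il})-\tfrac14\kappa(\xi^iF_{jl},F^{jl}),
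\qquad\xi\in\fk_0\otimes\Gamma .
\]
This identifies the space of conserved currents modulo trivial ones with
$(\fk_0\otimes\Gamma)\oplus H^{n-1}(M,\bR)$.
\end{theorem}

The assumption $n\geq3$ in Theorem \ref{T:main} is needed. On the Euclidean plane with
$\fg=\mathfrak{su}(2)$, the function $c=\kappa(F_{12},F_{12})$ is constant on each
solution, so $f(c)x^jF_{ji}$ is a symmetry for every smooth $f$. It changes $c$ at the
rate $4cf(c)$, while gauge symmetries fix $c$. The space of equivalence classes is
therefore infinite dimensional.

Section \ref{S:prelim} sets up the symbol calculus. Theorem \ref{T:main} and Corollary
\ref{C:main} are proved in Section \ref{S:proof}, and Theorem \ref{T:cons} in Section
\ref{S:cons}. The Appendix contains the derivation of some formulas stated in Section
\ref{S:prelim}.

\section{Preliminaries}\label{S:prelim}

In this Section we fix notation and collect the algebraic facts behind the proof. For
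the basic notions of the theory of symmetries we refer to \cite{Olver}.

Let $J^p$ be the bundle of $p$-jets of $\fg$-valued one-forms $A$ on $M$. A
differential function is a smooth function on some $J^p$, $p<\infty$, with values in a
tensor bundle of $M$, possibly tensored with a fixed vector space. We identify vectors
and covectors by $g$. Let $D_i$ be the total derivative coupled to the Levi-Civita
connection, and put $\nabla_i=D_i+\ad A_i$. On $\End\fg$-valued functions,
$\nabla_iT=D_iT+[\ad A_i,T]$. For one-forms we write
\[
(dQ)_{ji}=D_jQ_i-D_iQ_j,\quad (L_0Q)_i=D^j(dQ)_{ji},\quad
\dv_0Q=D^iQ_i,\quad \dv Q=\nabla^iQ_i .
\]
The field tensor is $F_{ji}=(dA)_{ji}+[A_j,A_i]$, and the Yang-Mills equations are
$E_i:=\nabla^jF_{ji}=0$. Their linearization is
\begin{equation}\label{E:L}
(LQ)_i=\nabla^j(\nabla_jQ_i-\nabla_iQ_j)+[Q^j,F_{ji}].
\end{equation}
Commuting two derivatives gives
\begin{equation}\label{E:W}
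L=W-\nabla\dv,\qquad
(WQ)_i=\nabla^j\nabla_jQ_i+2[F_{ij},Q^j]-\operatorname{Ric}_{ij}Q^j .
\end{equation}
We also have the standard identities
\begin{equation}\label{E:noether}
\dv E=0,\qquad L\nabla X=[E,X],\qquad \dv LQ=[E^i,Q_i].
\end{equation}

Let $\cR^p\subset J^p$ be the set on which the total derivatives of $E$ of order at
most $p-2$ vanish. Thus $\cR^0=J^0$ and $\cR^1=J^1$. We put $\cR^{-1}=M$ and write
$\cR$ for the inverse limit of the $\cR^p$. A \emph{generalized symmetry}, in
evolutionary form, is a differential function $Q$ with values in $T^*M\otimes\fg$ that
satisfies the determining equations $LQ=0$ on $\cR$.

Elements of $\Gamma$ commute with $\nabla$ and $L$. A \emph{central operator} is a
finite sum $\sum P_\nu\otimes T_\nu$, where the $P_\nu$ are linear differential
operators on $M$ and $T_\nu\in\Gamma_0$. For $T\in\Gamma_0$ and a central operator
$\cP$ on one-forms,
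\begin{equation}\label{E:central}
T\nabla=TD,\qquad TF=T\,dA,\qquad TE=TL_0A,\qquad L\cP=L_0\cP .
\end{equation}

We turn to the algebra of symbols. Fix $x\in M$ and let $V=T^*_xM\otimes\bC$. A
\emph{symbol of degree $p$} is a polynomial $s(k,a)$ on $V\times V$, possibly vector
valued, that is homogeneous of degree $p$ in $k$ and linear in $a$. The symbol of
$L_0$ is
\[
\mu(k,a)=k^2a-(k\cdot a)k .
\]
A \emph{wave} is a pair $(k,a)$ with $k\neq0$ and $\mu(k,a)=0$. Each wave is a
\emph{gauge wave}, $a\in\bC k$, or a \emph{null wave}, $k^2=k\cdot a=0$. We call
$(k,a,b)$ a \emph{null triple} if $(k,a)$ and $(k,b)$ are null waves. Since $n\geq3$,
the polynomial $k^2$ is irreducible and the null cone spans $V$. So for fixed $l\neq0$
the conditions $k\cdot l\neq0$, $k\wedge l\neq0$ define a dense set of waves and a
dense set of null triples. This is what we mean below when we argue by density.

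Recall that the Koszul complex of exterior multiplication by $k$ on forms with
polynomial coefficients is exact in degrees less than $n$. Its cohomology in degree
$n$ is represented by the constant forms.

\begin{proposition}\label{P:alg}
In the following, $y(k)$ denotes a vector polynomial and $z(k)$, $z'(k)$ denote scalar
polynomials.

{\rm(i)} A symbol that vanishes on null waves has the form
$k^2\,y\cdot a+z\,k\cdot a$.

{\rm(ii)} A symbol that vanishes on all waves has the form $y\cdot\mu(k,a)$. In
particular, it is zero if its degree is less than two.

{\rm(iii)} If $y\cdot\mu(k,a)+z\,k\cdot a=0$ identically, then $z=0$ and $y=z'k$.
\end{proposition}

\begin{proof}
(i) Write the symbol as $s(k)\cdot a$. Then $k\wedge s$ vanishes on the null cone, so
$k\wedge s=k^2\beta$ with $k\wedge\beta=0$. As $2<n$, we have $\beta=k\wedge y$. Then
$k\wedge(s-k^2y)=0$, so $s=k^2y+zk$.

(ii) Putting $a=k$ in (i) gives $z=-y\cdot k$.

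(iii) Putting $a=k$ gives $z=0$. Then $k^2y=(y\cdot k)k$, so $k\wedge y=0$.
\end{proof}

These statements hold for real as well as for complex coefficients. They concern
equivariant linear maps, and hence bundle maps of constant rank over $M$. We always
choose $y$, $z$, $z'$, and similar objects below, to be real, to depend linearly on the
data, and to depend smoothly on $x$.

Let $\cM=\bigoplus\cM_p$ be the $\bR[k]$-module of real scalar symbols modulo those
vanishing on waves.

\begin{proposition}\label{P:koszul}
Let $N$ be a real vector space with commuting endomorphisms $l_1,\dots,l_n$. The
cohomology $H^r(\cM\otimes N)$ of exterior multiplication by $k+l$ on forms with
coefficients in $\cM\otimes N$ vanishes for $r<n-2$. For $r=n-2$ it is isomorphic to
$\bigcap_i\ker l_i$.
\end{proposition}

\begin{proof}
The automorphism $f(k)\otimes\nu\mapsto f(k-l)\nu$ of $\bR[k]\otimes N$ turns
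$k_i+l_i$ into $k_i$, and $k_i$ into $k_i-l_i$. Hence $\bR[k]\otimes N$ has cohomology
only in degree $n$, where it is $N$ with $k_i$ acting as $-l_i$. Let $I$ be the module
of symbols vanishing on waves. Proposition \ref{P:alg} gives exact sequences
\[
0\to\bR[k]\xrightarrow{\,k\,}\bR[k]^n\to I\to0,\qquad
0\to I\to\bR[k]^n\to\cM\to0 .
\]
Tensor them with $N$. The first shows that $H^r(I\otimes N)$ vanishes for $r<n-1$ and
equals $\bigcap\ker l_i$ for $r=n-1$. The second gives
$H^r(\cM\otimes N)\cong H^{r+1}(I\otimes N)$ for $r\leq n-2$.
\end{proof}

\begin{corollary}\label{C:divide}
Let $q$ be a covector valued symbol of degree $p\geq1$ with $k\wedge q=0$ on waves. If
$(n,p)\neq(3,1)$, then $q=ks$ on waves for a unique $s\in\cM_{p-1}$. If $(n,p)=(3,1)$,
then $q=ks+\omega(\cdot,k,a)$ for a unique $s\in\cM_0$ and a unique three-form
$\omega$.
\end{corollary}

\begin{proof}
Take $N=\bR$ and $l=0$. Then $H^0(\cM)=0$, and $H^1(\cM)$ is zero for $n\geq4$ and one
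dimensional for $n=3$. Let $n=3$ and $\omega\neq0$. The symbol $\omega(\cdot,k,a)$
vanishes on gauge waves. On the other waves it is non-zero and orthogonal to
$k^\perp=\bC k+\bC a$, hence parallel to $k$. It is not of the form $ks$, since the
gauge waves would give $s=0$. So its class spans $H^1(\cM)$.
\end{proof}

\begin{proposition}\label{P:formal}
{\rm(i)} For $p\geq0$, the projection $\cR^p\to\cR^{p-1}$ is a surjective affine
bundle. Its complexified model fiber is spanned by the tensors
$k^{\otimes p}\otimes a\otimes u$, where $(k,a)$ is a wave and $u\in\fg$. The dual of
the model fiber is $\cM_p\otimes\fg^*$.

{\rm(ii)} A differential function that vanishes on $\cR$ has the form $\cB E$ for a
total differential operator $\cB$.
\end{proposition}

\begin{proof}
We use induction on $p$. Over a point of $\cR^{p-1}$, the equations of $\cR^p$ are
affine in the derivatives of order $p$. Their linear parts are the symbols
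$y\cdot\mu$ with $\deg y=p-2$, and so they have constant rank. To solve them for
$p\geq2$, choose a potential with the given $(p-1)$-jet at $x$. The derivatives of $E$
of order $p-2$ at $x$ define a $\fg$-valued linear form on the polynomials $y$. As the
lower derivatives of $E$ vanish, $\dv E=0$ shows that this form annihilates all
$y=z'k$. By Proposition \ref{P:alg}(iii) it factors through $y\mapsto y\cdot\mu$. It
can therefore be cancelled by changing the derivatives of $A$ of order $p$. The rest
of (i) follows from Proposition \ref{P:alg}(ii).

The same induction shows that the common kernel of the differentials of the defining
equations is the tangent space of the closed submanifold $\cR^p$. So (ii) follows from
Hadamard's lemma and a partition of unity.
\end{proof}

From now on functions are restricted to $\cR$ unless we say otherwise. A function has
\emph{order $p$} if it is the pull-back of a function on $\cR^p$; we do not require $p$
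to be minimal. Functions of order $-1$, which depend on $x$ alone, are called
\emph{basic}. The basic function obtained by evaluating $f$ on the solution $A=0$ is
denoted by $f|_0$.

Let $f$ have order $p\geq0$, and let $\bu=(k,a,u)$ consist of a wave and an element of
$\fg$. We write
\[
\partial^p_{\bu}f=\sigma_pf(k,a)\,u
\]
for the derivative of $f$ along the fibers of $\cR^p\to\cR^{p-1}$ in the direction
$k^{\otimes p}\otimes a\otimes u$. If $f$ is $\fg$-valued, then $\sigma_pf$ is a
function on $\cR^p$ with values in $\cM_p\otimes\End\fg$. By Proposition
\ref{P:formal}, $\sigma_pf=0$ if and only if $f$ has order $p-1$. Moreover,
\begin{equation}\label{E:sigma}
\sigma_{p+1}(\nabla_if)=k_i\,\sigma_pf,\qquad
\sigma_{p+2}(LQ)=\mu(k,\sigma_pQ),\qquad
\sigma_1F_{ji}=k_ja_i-k_ia_j .
\end{equation}

We shall also use total differential operators whose coefficients are functions on
$\cR$. They can be composed, because total derivatives are tangent to $\cR$. For a
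symbol $s=s^{ij_1\cdots j_m}k_{j_1}\cdots k_{j_m}a_i$ with such coefficients, symmetric
in the $j$'s, we put
\[
\Op(s)\alpha=s^{ij_1\cdots j_m}\nabla_{j_1}\cdots\nabla_{j_m}\alpha_i ,
\]
where $\alpha$ is a $\fg$-valued one-form. We abbreviate $\Op(y\cdot a)$ to $\Op(y)$,
and define $\Op(z)$ on $\fg$-valued functions in the same way. By $\nabla_js$ we mean
the symbol obtained by differentiating the coefficients of $s$. We write $O(m)$ for an
operator of order at most $m$, which is zero if $m<0$. Note that reordering $m$
covariant derivatives produces an error $O(m-2)$. Finally, we write $P\equiv P'$ if
\[
P-P'=\cB L+\cB'\dv
\]
for some operators $\cB$, $\cB'$. This relation is preserved by composition on the
left, and $W\equiv0$.

\begin{proposition}\label{P:ops}
{\rm(i)} If $s$ has degree $m$ and vanishes on null waves, then $\Op(s)\equiv O(m-2)$.

{\rm(ii)} If $s$ has degree $m$ and $\Op(s)\equiv O(m-1)$, then $s$ vanishes on null
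waves.

{\rm(iii)} If $\cB L=0$, then $\cB=\cN\dv$ for some operator $\cN$.

{\rm(iv)} Let $\cE$ be a central operator such that $\cE A$ has order $m\geq-1$. Then
$\cE=\cB L_0+\cE'$, where $\cB$ and $\cE'$ are central, $\cE'=O(m)$, and
$\cE A=\cE'A$.

Statements {\rm(ii)} and {\rm(iii)} also hold for differential operators on $M$, with
$L_0$ and $\dv_0$ in place of $L$ and $\dv$.
\end{proposition}

\begin{proof}
(i) By Proposition \ref{P:alg}(i), $\Op(s)=\Op(y)W+\Op(z)\dv+O(m-2)$.

(ii) Write $\Op(s)+O(m-1)=\cB L+\cB'\dv$ with $\cB=\Op(y)+O(r-3)$ and
$\cB'=\Op(z)+O(r-2)$, where $\deg y=r-2$, $\deg z=r-1$ and $r\geq m$. If $r>m$, then
$y\cdot\mu+z\,k\cdot a=0$, so $z=0$ and $y=z'k$. Since $\dv L=0$ on $\cR$, we may
subtract $\Op(z')\dv$ from $\cB$. This lowers $r$. When $r=m$ we obtain
$s=y\cdot\mu+z\,k\cdot a$.

(iii) Apply the same reduction with $\cB'=0$ until nothing is left of $\cB$. Both
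arguments work equally for $L_0$ and $\dv_0$.

(iv) If $\cE$ has order $r>m$, then its symbol of degree $r$ represents
$\sigma_r(\cE A)=0$. So it equals $y\cdot\mu$ with $y$ basic and $\Gamma_0$-valued.
Subtracting $\Op(y)L_0$ lowers the order of $\cE$, and by \eqref{E:central} it does
not change $\cE A$.
\end{proof}

Let $q$ be a symbol with values in $T^*M\otimes\End\fg$. Its \emph{transverse part} is
the function
\[
q^\perp(k,a,b)=b\cdot q(k,a)
\]
on null triples. The symbols with vanishing transverse part form a parallel subbundle.
So $q^\perp$ can be regarded as a function on $\cR$ with values in the quotient bundle,
and $\nabla_jq^\perp=(\nabla_jq)^\perp$. A two-form $f$ acts on $V$ by
$(fk)_i=f_{ij}k^j$, and $e^{tf}$ preserves null triples. With $F=\sum F^\nu e_\nu$ in a
basis of $\fg$, we put
\[
(f\cdot q^\perp)(k,a,b)=\frac{d}{dt}\Big|_{t=0}q^\perp(e^{tf}k,e^{tf}a,e^{tf}b),
\qquad F\cdot q^\perp=\sum_\nu(F^\nu\cdot q^\perp)\circ\ad e_\nu .
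\]
The next two Propositions are proved in the Appendix.

\begin{proposition}\label{P:comm}
If $q$ has degree $p$, then $[W,\Op(q)]=\Op(2k^j\nabla_jq)+O(p)$. If in addition $q$
is basic and $\Gamma$-valued, then
\[
[W,\Op(q)]=\Op(2k^j\nabla_jq)+\Op(r)+O(p-1),
\]
where $r$ has degree $p$ and $r^\perp+2F\cdot q^\perp$ is basic.
\end{proposition}

For a vector field $\xi$ and a three-form $\omega$ on $M$, with values in $\End\fg$,
we write
\[
(\iota_\xi F)_i=\xi^jF_{ji},\qquad (Y_\omega)_i=\tfrac12\omega_{ijl}F^{jl}.
\]

\begin{proposition}\label{P:formulas}
The following hold on $\cR$.

{\rm(i)} If $\xi$ is $\Gamma$-valued and $h_{ij}=D_i\xi_j+D_j\xi_i$, then
\[
(L\iota_\xi F)_i=\nabla^j\bigl(h_j{}^lF_{li}+h_i{}^lF_{jl}-\tfrac12h_l{}^lF_{ji}\bigr).
\]
If $h=2\lambda g$, this equals $(4-n)(D^j\lambda)F_{ji}$.

{\rm(ii)} If $\omega$ is $\Gamma$-valued, then
\[
(LY_\omega)_i=\omega_{ijl}[F^{jm},F^l{}_m]+\omega^{jlm}[F_{ij},F_{lm}]+\cdots,
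\]
where the omitted terms are linear in $F$ and $\nabla F$ with basic coefficients.

{\rm(iii)} Let $n=3$ and $\omega=T\epsilon$, where $\epsilon$ is a local metric volume
form and $T$ is a basic $\End\fg$-valued function. Then
$LY_\omega-(\nabla^jT)\nabla_jY_\epsilon$ has order one.

{\rm(iv)} Let $\Theta$ be an $\End\fg$-valued function and $v$ a $\fg$-valued one-form
on $M$. Put $U_j=D_j\Theta+\ad v_j$ and
$B(u,w)=[\Theta u,w]+[u,\Theta w]-\Theta[u,w]$. Then
\[
L(\Theta A+v)_i=\nabla^j\bigl(B(A_j,A_i)+U_jA_i-U_iA_j+(dv)_{ji}\bigr)
+U^jF_{ji}+B(A^j,F_{ji}).
\]
\end{proposition}

Equations \eqref{E:noether}, \eqref{E:central} and parts (i), (iv) show that each term
in \eqref{E:main} is a symmetry. This proves one direction of Theorem \ref{T:main}.

\section{Generalized symmetries of the Yang-Mills equations}\label{S:proof}

In this Section we prove that every symmetry has the form \eqref{E:main}. Until the
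last step we work modulo all central operators, whether or not they give symmetries.
Call $Q$ \emph{admissible} if $Q+\cP A$ is a symmetry for some central operator $\cP$.
In that case
\begin{equation}\label{E:adm}
LQ=\cE A
\end{equation}
for a central operator $\cE$. Write $Q\simeq Q'$ if $Q-Q'=\nabla X+\cP A$ for some $X$
and some central $\cP$. This relation preserves admissibility.

Fix a vector space decomposition $\End\fg=\Gamma_0\oplus\Gamma_1\oplus\Gamma_2$ with
$\Gamma=\Gamma_0\oplus\Gamma_1$, and let $\pi_0$, $\pi_1$ be the projections onto
$\Gamma_0$, $\Gamma_1$. An admissible $Q$ of order $p\geq1$ is \emph{normalized} if
$\pi_0\,\sigma_pQ|_0=0$. This can be arranged by subtracting $\cP A$ with $\cP$ central
of order $p$.

Let $Q$ be normalized. By Proposition \ref{P:ops}(iv) we may take $\cE=O(p+2)$. Then
\eqref{E:adm} shows that $\mu(k,\sigma_pQ)$ is basic and $\Gamma_0$-valued. Evaluating
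at $A=0$ and applying $\pi_0$, we get
\begin{equation}\label{E:wave}
\mu(k,\sigma_pQ)=0\quad\text{on waves}.
\end{equation}
So $LQ$ has order $p+1$, and we may take
\[
\cE=\Op(e)+\Op(e')+O(p-1),
\]
where $e$ and $e'$ are basic $\Gamma_0$-valued symbols of degrees $p+1$ and $p$.

Extend $Q$ to $J^p$, and let $P=\Op(q)+O(p-1)$ be its linearization, restricted to
$\cR$. The symbol $q$ represents $\sigma_pQ$. By \eqref{E:wave} and continuity,
\begin{equation}\label{E:wave2}
k\cdot q(k,a)=0\ \text{ on null waves},\qquad k\wedge q(k,k)=0\ \text{ for all }k.
\end{equation}
Thus $q^\perp(k,a,b)$ does not change when multiples of $k$ are added to $a$ and $b$.
By Proposition \ref{P:formal}(ii), an identity $LQ-\cE A=\cB E$ holds on $J^\infty$.
We linearize it and restrict to $\cR$ to obtain
\begin{equation}\label{E:lin}
LP+K-\cE\equiv0 .
\end{equation}
Here $K$ comes from varying the coefficients of $L$. These have order one, so
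$K=O(1)$. Since $PW\equiv0$, equation \eqref{E:lin} can be written as
\begin{equation}\label{E:lin2}
[W,P]-\nabla\dv P+K-\cE\equiv0 .
\end{equation}
The two leading orders of \eqref{E:lin2} give transport equations, which the following
Lemma solves.

\begin{lemma}\label{L:transport}
Let $\tau$ be the transverse part of a symbol. Suppose that on each null triple
$k^j\nabla_j\tau=\varphi_0+\varphi_1(F)$, where $\varphi_0$ is basic and $\varphi_1(F)$
is linear in $F$ with basic coefficients. Then $\tau$ is basic and $\Gamma$-valued,
and $\varphi_1=0$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ has order $m\geq1$. Apply $\sigma_{m+1}$ to the equation and
evaluate on a wave $(l,c)$. This gives
\[
(k\cdot l)\,\bigl(\sigma_m\tau(l,c)\bigr)(k,a,b)=0 .
\]
By density $\sigma_m\tau=0$. Hence $\tau$ has order zero. For $m=0$ the same equation
holds on the gauge waves $(l,l)$, because $\sigma_1F$ vanishes on them. As
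$\sigma_0\tau(l,c)$ depends only on $c$, it follows that $\tau$ is basic. The equation
now reads
\[
k^jD_j\tau+[\ad(k^jA_j),\tau]=\varphi_0+\varphi_1(F).
\]
The values of $A$ and $F$ at a point are arbitrary and independent. So $\varphi_1=0$,
and $\tau$ commutes with $\ad\fg$.
\end{proof}

\begin{lemma}\label{L:leading}
Let $Q$ be normalized of order $p\geq1$, and put $q^0=\pi_1q|_0$. Then
$k\wedge(q-q^0)=0$ on waves. In particular, $q^\perp=(q^0)^\perp$ is basic and
$\Gamma_1$-valued.
\end{lemma}

\begin{proof}
We have $\dv P=\Op(k\cdot q)+O(p)$. By \eqref{E:wave2} and Proposition
\ref{P:ops}(i), there is a symbol $\chi$ of degree $p$ with
$\dv P\equiv\Op(\chi)+O(p-1)$. Propositions \ref{P:comm} and \ref{P:ops}(ii), applied
to \eqref{E:lin2}, now give
\begin{equation}\label{E:transport1}
2k^j\nabla_jq-k\chi-e=0\quad\text{on null waves}.
\end{equation}
Hence $2k^j\nabla_jq^\perp=e^\perp$. By Lemma \ref{L:transport}, $q^\perp$ is basic
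and $\Gamma$-valued. Since $Q$ is normalized, $q^\perp=(q^0)^\perp$. This says that
$q-q^0$ is parallel to $k$ on null waves. On gauge waves the same is true by
\eqref{E:wave2}.
\end{proof}

The next step excludes symmetries of higher order. The curvature of $g$ enters it only
through basic terms, and this is why no assumption on the metric is needed.

\begin{lemma}\label{L:subleading}
Let $Q$ be normalized of order $p\geq2$. Then $k\wedge\sigma_pQ=0$ on waves.
\end{lemma}

\begin{proof}
By Lemma \ref{L:leading}, Corollary \ref{C:divide} and Proposition \ref{P:alg}(ii), we
can write $q=q^0+ks+y\cdot\mu$ identically. Replace $P$ by
$P-\nabla\Op(s)-\Op(y)L$. Since $L\nabla=0$ on $\cR$, equations \eqref{E:lin} and
\eqref{E:lin2} remain valid, and now
\[
P=\Op(q^0)+\Op(q^1)+O(p-2)
\]
for some symbol $q^1$ of degree $p-1$.

Define $\chi$ for this $P$ as in the previous proof. Equation \eqref{E:transport1}
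holds with $q^0$ in place of $q$, and $\nabla_jq^0=D_jq^0$. So on null waves $\chi$
agrees with the basic $\Gamma$-valued symbol $\chi^0=(\pi_0+\pi_1)\chi|_0$. By
Proposition \ref{P:ops}(i), $\dv P\equiv\Op(\chi^0)+\Op(\chi^1)+O(p-2)$ for some
$\chi^1$ of degree $p-1$. Therefore
\[
\nabla\dv P\equiv\Op(k\chi^0)+\Op(D\chi^0+k\chi^1)+O(p-1).
\]
As $p\geq2$, we have $K=O(p-1)$. With $r$ the symbol that Proposition \ref{P:comm}
attaches to $q^0$, equation \eqref{E:lin2} becomes
\[
\Op(2k^j\nabla_jq^0-k\chi^0-e)+\Op(r+2k^j\nabla_jq^1-D\chi^0-k\chi^1-e')\equiv O(p-1).
\]
The first symbol has degree $p+1$ and vanishes on null waves. By Proposition
\ref{P:ops}(i), the first term can be absorbed in the right-hand side. By Proposition
\ref{P:ops}(ii), the second symbol then vanishes on null waves. Taking its transverse
part, we find that
\[
k^j\nabla_j(q^1)^\perp-F\cdot q^\perp\quad\text{is basic}.
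\]
Lemma \ref{L:transport} gives $F\cdot q^\perp=0$. Thus
$(f\cdot q^\perp)\circ\ad u=0$ for all $u\in\fg$ and all real, and hence all complex,
two-forms $f$.

Let $(k,a,b)$ be a null triple, and choose a null vector $k'$ with $k\cdot k'=1$. After
adding multiples of $k$ to $a$ and $b$, we may assume that they are orthogonal to $k'$.
The two-form $f_{ij}=k_ik'_j-k'_ik_j$ satisfies $fk=k$ and $fa=fb=0$. By homogeneity,
\[
(f\cdot q^\perp)(k,a,b)=p\,q^\perp(k,a,b).
\]
So $q^\perp$ annihilates $[\fg,\fg]$, and is therefore $\Gamma_0$-valued. It is also
$\Gamma_1$-valued, so $q^\perp=0$. Together with \eqref{E:wave2}, this proves the
Lemma.
\end{proof}

We next remove a symbol parallel to $k$ by a gauge symmetry. The idea of reading the
necessary integrability conditions off the quadratic terms of the determining
equations is taken from \cite{Pohjanpelto}; see also \cite{AT}, \cite{Torre}.

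\begin{lemma}\label{L:gauge}
Let $Q$ be any $T^*M\otimes\fg$-valued function of order $p\geq1$ such that
$k\wedge\sigma_pQ=0$ on waves. Then $LQ$ has order $p+1$. Suppose that
$\sigma_{p+1}(LQ)$ is basic. If $(n,p)\neq(3,1)$, there is an $X$ such that
$Q-\nabla X$ has order $p-1$. If $(n,p)=(3,1)$, there are an $X$ and a basic
$\End\fg$-valued three-form $\omega$ such that $Q-\nabla X-Y_\omega$ has order zero.
\end{lemma}

\begin{proof}
By \eqref{E:sigma}, the function $G_{ji}=\nabla_jQ_i-\nabla_iQ_j$ has order $p$. So
$LQ$ has order $p+1$, and $\sigma_{p+1}(LQ)_i=k^j\sigma_pG_{ji}$. Let $\bu=(k,a,u)$ and
$\bw=(l,c,w)$, where $(k,a)$ and $(l,c)$ are waves. The hypothesis on $LQ$ implies
\begin{equation}\label{E:kG}
k^j\,\partial^p_{\bw}\partial^p_{\bu}G_{ji}=0 .
\end{equation}

Put $q(\bu)=\partial^p_{\bu}Q$. The expression
$\partial^p_{\bw}\partial^p_{\bu}Q=\partial^p_{\bu}\partial^p_{\bw}Q$ is parallel to
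both $k$ and $l$, so it vanishes by density. Hence, in local coordinates,
$Q=q^IA_I+Q'$, where the $A_I$ are the partial derivatives of $A$ of order $p$, and
$q^I$ and $Q'$ have order $p-1$.

We compute the quadratic part of $G$ on a fiber of $\cR^p\to\cR^{p-1}$. The terms of
$G$ containing derivatives of order $p+1$ have a symbol that vanishes on waves. By
Proposition \ref{P:alg}(ii), they are a combination of the leading parts of the
derivatives of $E$ of order $p-1$, with coefficients of order $p-1$. The remaining
parts of these derivatives of $E$ are affine in the $A_I$, because the non-linear terms
of $E$ contain at most one derivative. So quadratic terms arise only from
differentiating $q^I$, and
\begin{equation}\label{E:G2}
\partial^p_{\bw}\partial^p_{\bu}G
=l\wedge\partial^{p-1}_{\bw}q(\bu)+k\wedge\partial^{p-1}_{\bu}q(\bw).
\end{equation}
Since $q(\bu)$ is parallel to $k$ and $q(\bw)$ to $l$, this is a multiple of
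$k\wedge l$. The contraction of $k\wedge l$ with $k$ is $k^2l-(k\cdot l)k$, which is
non-zero when $k\wedge l\neq0$ and $k\cdot l\neq0$. By \eqref{E:kG} and density, the
right-hand side of \eqref{E:G2} vanishes.

By Corollary \ref{C:divide}, $\sigma_pQ=ks+\omega(\cdot,k,a)$, where $s$ and $\omega$
have order $p-1$, and $\omega=0$ unless $(n,p)=(3,1)$. In the exceptional case, fix
$\bw=(l,l,w)$ with $l^2=1$. The right-hand side of \eqref{E:G2} is a symbol of degree
one in $(k,a)$, so by Proposition \ref{P:alg}(ii) it vanishes for all $k$ and $a$.
Exterior multiplication by $k$ gives
\[
k\wedge l\wedge(\partial^0_{\bw}\omega)(\cdot,k,a)=0 .
\]
Taking $a=l$, and for $k$ a unit vector orthogonal to $l$, we obtain
$\partial^0_{\bw}\omega=0$. The unit vectors $l$ span $V$, so $\omega$ is basic.

In all cases $\omega$ therefore drops out of \eqref{E:G2}, and by density
\[
\partial^{p-1}_{\bw}\bigl(s(k,a)u\bigr)=\partial^{p-1}_{\bu}\bigl(s(l,c)w\bigr).
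\]
By Proposition \ref{P:formal}(i), this says that $s$ is a closed $\fg$-valued one-form
on each fiber of $\cR^{p-1}\to\cR^{p-2}$. Choose a smooth section of this affine
bundle, and integrate $s$ along the segments issuing from it. We obtain a function $X$
of order $p-1$ with $\sigma_{p-1}X=s$, and then $\sigma_p(Q-\nabla X-Y_\omega)=0$.
\end{proof}

\begin{lemma}\label{L:first}
Every admissible $Q$ satisfies
\begin{equation}\label{E:first}
Q\simeq\iota_\xi F+Y_\omega+\Theta A+v,
\end{equation}
where $\xi$, $\omega$, $\Theta$, $v$ are basic, and $\xi$, $\omega$ are
$\Gamma_1$-valued.
\end{lemma}

\begin{proof}
If $Q$ is normalized of order $p\geq2$, then $\sigma_{p+1}(LQ)=e$ is basic, and Lemmas
\ref{L:subleading} and \ref{L:gauge} lower the order of $Q$. So we may assume that $Q$
is normalized of order one.

The symbol $q^0$ of Lemma \ref{L:leading} satisfies \eqref{E:wave2}. Hence
$q^0(k,k)=(s\cdot k)k$ for some vector $s$, and $\tilde q=q^0-(s\cdot a)k$ is skew in
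$k$ and $a$. The symbol $k\cdot\tilde q$ vanishes on all waves, so it equals
$-\xi\cdot\mu(k,a)$ for some vector $\xi$. It follows that
\[
\tilde q-\bigl((\xi\cdot k)a-(\xi\cdot a)k\bigr)
\]
is skew in $k$ and $a$ and identically orthogonal to $k$. It is thus
$\omega(\cdot,k,a)$ for a three-form $\omega$. Both $\xi$ and $\omega$ are basic and
$\Gamma_1$-valued, and $\tilde q=\sigma_1(\iota_\xi F+Y_\omega)$.

By Lemma \ref{L:leading} and Proposition \ref{P:formulas}(i), (ii), we can apply Lemma
\ref{L:gauge} to $Q-\iota_\xi F-Y_\omega$. So we may assume that
\[
Q=\iota_\xi F+Y_\omega+Z,
\]
where $Z$ has order zero. If $n=3$, the form $\omega$ has changed, and for the moment
it is only known to be basic. After subtracting a term $\cP A$ with $\cP$ central, we
may also assume that $\pi_0\omega=0$ and $\pi_0\,\sigma_0Z|_0=0$.

By Proposition \ref{P:formulas}, $L(\iota_\xi F+Y_\omega)$ has order two and its symbol
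vanishes on gauge waves. So we may take $\cE=O(2)$ in \eqref{E:adm}, and
$\mu(k,\sigma_0Z(k,k))$ is basic and $\Gamma_0$-valued. By the condition on $Z$ it is
zero. The linear map $a\mapsto\sigma_0Z(k,a)$ therefore sends each $a$ to a multiple of
$a$. This means that $\partial Z_i/\partial A_j=\delta_i^j\Theta$ for an
$\End\fg$-valued function $\Theta$. For each $i$, the component $Z_i$, and with it
$\Theta$, then depends only on $x$ and $A_i$. So $\Theta$ is basic, and $Z=\Theta A+v$
with $v$ basic.

Finally let $n=3$ and write $\omega=T\epsilon$. By Proposition \ref{P:formulas}(iv),
$LZ$ has order one. Applying $\sigma_2$ to \eqref{E:adm} and using parts (i) and (iii),
we see that $(k^j\nabla_jT)\,\epsilon(\cdot,k,a)$ is basic on waves. A null wave with
$k\wedge a\neq0$ gives $[\ad(k^jA_j),T]=0$. Thus $T$ is $\Gamma$-valued, and hence
$\Gamma_1$-valued.
\end{proof}

\begin{lemma}\label{L:conditions}
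In \eqref{E:first} we have $\omega=0$ and $\xi\in\fk\otimes\Gamma_1$. Moreover,
$\Theta$ takes values in $\Der\fg$, and $U=d\Theta+\ad v$ takes values in $\Gamma_0$.
\end{lemma}

\begin{proof}
We may take $Q$ equal to the right-hand side of \eqref{E:first}. By Proposition
\ref{P:formulas}, $LQ$ has order two and its symbol vanishes on gauge waves. So we may
take $\cE=O(2)$, with a leading symbol that vanishes for $a=k$. Such a symbol is a
combination of the expressions $k_l(k_ja_i-k_ia_j)$. Put $S_{ji}=D_{(j}A_{i)}$, so that
\[
D_jA_i=S_{ji}+\tfrac12\bigl(F_{ji}-[A_j,A_i]\bigr).
\]
By \eqref{E:central}, $\cE A$ is linear in $A$, $S$, $F$ and $\nabla F$, with basic
$\Gamma_0$-valued coefficients.

Every one-jet extends to a point of $\cR^2$ at which $\nabla F=0$. Indeed, start from
any extension and add $-\frac13(\nabla_lF_{ji}+\nabla_jF_{li})$ to
$\partial_j\partial_lA_i$; by the Bianchi identity this cancels $\nabla F$. On these
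points \eqref{E:adm} is a polynomial identity in the independent variables $A$, $S$,
$F$.

The terms quadratic in $F$ give
\[
\omega_{ijl}[F^{jm},F^l{}_m]+\omega^{jlm}[F_{ij},F_{lm}]=0 .
\]
In a complex orthonormal frame, let $F_{12}=-F_{21}=u$ and $F_{13}=-F_{31}=w$, and let
the other components vanish. For $i=1$ the two terms are $2\omega_{123}[u,w]$ and
$-4\omega_{123}[u,w]$. Since the frame is arbitrary, $\omega$ annihilates $[\fg,\fg]$.
As $\Gamma_0\cap\Gamma_1=0$, we get $\omega=0$.

By Proposition \ref{P:formulas}(iv), the terms of $LQ$ containing $S$ are
\[
\hat U^jS_{ji}-\hat U_iS_j{}^j,\qquad\text{where }\hat U_j=U_j+B(A_j,\cdot).
\]
Putting $S_{ji}=k_jk_iw$, we see that $\mu(k,\hat U)$ is basic and $\Gamma_0$-valued
for all $k$. The map $a\mapsto\mu(\cdot,a)$ is injective, so the same holds for
$\hat U$. Thus $B=0$, which means that $\Theta$ takes values in $\Der\fg$, and $U$ is
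$\Gamma_0$-valued.

Next, by Proposition \ref{P:formulas}(i), on null waves
\[
\sigma_2(LQ)=h(k,k)\,a-h(k,a)\,k .
\]
This is $\Gamma_1$-valued, and by \eqref{E:adm} it is $\Gamma_0$-valued, so it
vanishes. As $n\geq3$, we can choose $a$ independent of $k$. Hence $h(k,k)=0$ on the
null cone, that is, $h=2\lambda g$ with $\lambda$ a $\Gamma_1$-valued function.

Finally, at $A=S=0$ the terms of $LQ$ linear in $F$ are
$\bigl((4-n)D^j\lambda+\frac32U^j\bigr)F_{ji}$. The coefficient must lie in $\Gamma_0$.
So $(4-n)\,d\lambda=0$, and $\xi\in\fk\otimes\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $Q$ be a symmetry. By Lemmas \ref{L:first} and \ref{L:conditions}, after
subtracting symmetries $\nabla X$ and $\iota_\xi F$ we have $Q=\Theta A+v+\cP A$, where
$\cP$ is central. Fix $x_0\in M$. The form $d\Theta$ takes values in $\ad\fg+\Gamma_0$,
and $M$ is connected. So there are smooth functions $w:M\to\fg$ and $T:M\to\Gamma_0$
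with $\Theta=\Theta(x_0)-\ad w+T$. Then
\[
\Theta A+v=\Theta(x_0)A+\nabla w+TA+(v-dw),\qquad \ad(v-dw)=U-dT .
\]
The first two terms on the right are symmetries of the required kind. It therefore
remains to treat a symmetry $Q=v+\cP A$ for which $U=\ad v$ is $\Gamma_0$-valued.

By Proposition \ref{P:formulas}(iv) and \eqref{E:central}, the determining equations
for $Q$ are
\[
(L_0v)_i+U^j(dA)_{ji}-(dU)_{ji}A^j+D^j\bigl(U_jA_i-U_iA_j+(d\cP A)_{ji}\bigr)=0 .
\]
At $A=0$ they give $L_0v=0$, and hence $L_0U=0$. The other terms form a central
operator applied to $A$. By Proposition \ref{P:ops}(iv) with $m=-1$, this operator is
$\cB L_0$ with $\cB$ central. We take the divergence of this identity. The last term
does not contribute, because the expression in parentheses is skew, and we are left
with
\[
-U^j(L_0A)_j=\dv_0\cB L_0A\qquad\text{for all }A .
\]
Expand $U$ and $\cB$ in a basis of $\Gamma_0$, with components $U_\nu$ and $\cB_\nu$.
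By Proposition \ref{P:ops}(iii) there are operators $\cN_\nu$ on $M$ such that
\[
U_\nu\cdot\alpha+\dv_0\cB_\nu\alpha=\cN_\nu\dv_0\alpha
\]
for all one-forms $\alpha$. Applying the formal adjoints of both sides to the constant
function $1$ gives $U_\nu=-d(\cN_\nu^*1)$.

Thus $\ad v=d\psi$ for a function $\psi$, which we normalize by $\psi(x_0)=0$. It takes
values in $\ad\fg\cap\Gamma_0$, so $\psi=\ad w'$ for a smooth $w':M\to\fg$. We obtain
\[
Q=\nabla w'+v'+\cP'A,
\]
where $v'=v-dw'$ is $\fz$-valued and $\cP'=\cP+\psi$ is central. The determining
equations now read $L_0v'+L_0\cP'A=0$. As before, $L_0v'=0$ and $L_0\cP'=\cB'L_0$ with
$\cB'$ central. Hence $\cP'\in\cS\otimes\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
The hypothesis of (i) says that $\Gamma_0=0$, so (i) follows from Theorem
\ref{T:main}.

If $\fz=0$, the last two terms in \eqref{E:main} are absent. Suppose that
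$\nabla X+\iota_\xi F+\Theta A=0$. By \eqref{E:sigma}, $X$ has order zero. Evaluating
$\sigma_1$ on gauge waves shows that $X$ is basic. Comparing coefficients then gives
$\xi=0$, $dX=0$ and $\Theta=\ad X$. Conversely, inner derivations give gauge
symmetries. This proves the first claim of (ii). The second follows because all
derivations of a semi-simple Lie algebra are inner, and $\ad X=0$ implies $X=0$.

For (iii), take $0\neq T\in\Gamma_0$ and $Q=T\,\partial_1^pA$ in linear coordinates. If
$Q-\nabla X$ had order $p-1$, then $X$ would have order $p-1$ by \eqref{E:sigma}, and
$k_1^p\,a\,T=k\,\sigma_{p-1}X$ would hold on waves. This fails on a null wave with
$k_1\neq0$ and $k\wedge a\neq0$.
\end{proof}

For semi-simple $\fg$, the conclusion of Corollary \ref{C:main}(ii) also holds for
connections on any principal bundle over $M$ with connected structure group. Indeed,
$\Gamma$ commutes with the adjoint action of the group, so by uniqueness the
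decompositions in local trivializations agree on overlaps.

\section{Conservation laws of the Yang-Mills equations}\label{S:cons}

In this Section we prove Theorem \ref{T:cons}. Besides Corollary \ref{C:main}, we need
to know that a current whose characteristic is a gauge symmetry is trivial up to a
basic term. The mechanism for this is the one behind the vanishing theorems of
\cite{Vinogradov}, \cite{Tsujishita} and \cite{BBH}. We give a direct version for
smooth functions on a curved manifold.

Differential forms on $J^\infty$ and on $\cR$ split into types $(r,s)$, where $r$ is
the horizontal degree and $s$ the contact degree. The exterior derivative splits
accordingly as $d_H+d_V$.

\begin{lemma}\label{L:rows}
A $d_H$-closed form of type $(r,s)$ on $\cR$ is $d_H$-exact if $s\geq2$ and
$r\leq n-2$; for $r=0$ this means that it vanishes. A $d_H$-closed form of type
$(n-1,1)$ on $J^\infty$ is $d_H$-exact.
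\end{lemma}

\begin{proof}
Filter the contact one-forms on $\cR$ by the modules generated by the forms $d_Vf$ with
$f$ of order $p$. By Proposition \ref{P:formal}, the map $d_Vf\mapsto\sigma_pf$
identifies the successive quotients with the functions on $\cR$ with values in
$\cM_p\otimes\fg^*$. The derivative $D_i$ induces multiplication by $k_i$.

Consider horizontal forms with values in the $s$-th tensor power of the contact
one-forms, filtered by total order. On the associated graded module, $d_H$ induces
exterior multiplication by $k^{(1)}+\dots+k^{(s)}$ on forms with coefficients in
$(\cM\otimes\fg^*)^{\otimes s}$. Apply Proposition \ref{P:koszul} with
$N=\cM^{\otimes(s-1)}$ and $l=k^{(2)}+\dots+k^{(s)}$. The elements of $N$ are functions
on $(s-1)$-tuples of waves, and $l\neq0$ on a dense set of these. So
$\bigcap\ker l_i=0$, and the graded complex is exact in degrees $r\leq n-2$.

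It follows that we can lower the total order of a closed form by subtracting an exact
one. After finitely many steps nothing remains. Skew-symmetrization in the contact
factors commutes with $d_H$, and this proves the first claim. The second is proved in
the same way, the graded complex being a sum of ordinary Koszul complexes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cons}]
Write $\langle Q,E\rangle=\kappa(Q^i,E_i)$, and take formal adjoints with respect to
$\kappa$ and $g$. The function $E$ is the Euler-Lagrange expression of
$-\frac14\kappa(F_{jl},F^{jl})$, so $L^*=L$. Each $T\in\Gamma$ is symmetric, because
$\fg=[\fg,\fg]$ and
\[
\kappa(T[u,u'],w)=\kappa(u,[Tu',w])=\kappa(u,[u',Tw])=\kappa([u,u'],Tw).
\]
For $\xi\in\fk\otimes\Gamma$ with $\mathcal L_\xi g=2\lambda g$, the Bianchi identity
then gives, on $J^\infty$,
\begin{equation}\label{E:stress}
D_i\Psi[\xi]^i=\langle\iota_\xi F,E\rangle-\tfrac{n-4}4\,\kappa(\lambda F_{jl},F^{jl}).
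\end{equation}
So $\Psi[\xi]$ is conserved for $\xi\in\fk_0\otimes\Gamma$.

Let $\Psi$ be a conserved current. By Proposition \ref{P:formal}(ii) and integration by
parts, we can change $\Psi$ off $\cR$ so that $D_i\Psi^i=\langle Q,E\rangle$ on
$J^\infty$ for some $Q$. The Euler-Lagrange expression of the right-hand side vanishes,
and on $\cR$ it equals $L^*Q$. So $Q$ is a symmetry. By Corollary \ref{C:main}(ii) and
Proposition \ref{P:formal}(ii), $Q=\nabla X+\iota_\xi F+\cB E$ on $J^\infty$, with
$\xi\in\fk\otimes\Gamma$. The current
$\tilde\Psi^i=\Psi^i-\Psi[\xi]^i-\kappa(X,E^i)$ satisfies
\begin{equation}\label{E:rest}
D_i\tilde\Psi^i=\langle\cB E,E\rangle+\tfrac{n-4}4\,\kappa(\lambda F_{jl},F^{jl})
\quad\text{on }J^\infty .
\end{equation}

We first show that $\xi\in\fk_0\otimes\Gamma$. Let $n\neq4$, so that $\lambda$ is
constant. The Euler-Lagrange expression of the right-hand side of \eqref{E:rest}
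vanishes. Its linearization at $A=0$ gives
\[
\bigl(L_0\cC-(n-4)\lambda\bigr)L_0=0,\qquad\text{where }\cC=\cB|_0+(\cB|_0)^* .
\]
By Proposition \ref{P:ops}(iii), $L_0\cC-(n-4)\lambda=\cN\dv_0$. Taking adjoints and
composing with $d$ on the left, we obtain $(n-4)\lambda\,d=d\,\cC L_0$. By Proposition
\ref{P:ops}(ii), the symbol $\lambda\,k\wedge a$ vanishes on null waves. So
$\lambda=0$.

Let $\beta_0$ be the form of type $(n-1,0)$ dual to $\tilde\Psi$. We now have
$d_H\beta_0=\langle\cB E,E\rangle\operatorname{vol}$, so all coefficients of
$d_Vd_H\beta_0$ vanish on $\cR$. Integration by parts writes this form as its
Euler-Lagrange form, which is zero, plus $d_H\eta$, where the coefficients of $\eta$
vanish on $\cR$. Thus $d_V\beta_0+\eta$ is $d_H$-closed on $J^\infty$. By Lemma
\ref{L:rows} there is a form $\beta_1$ with $d_V\beta_0+d_H\beta_1=0$ on $\cR$.

The form $d_V\beta_1$ on $\cR$ is $d_H$-closed of type $(n-2,2)$. Repeated use of Lemma
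\ref{L:rows} gives forms $\beta_s$ of type $(n-1-s,s)$ with
\[
d_V\beta_{s-1}+d_H\beta_s=0\quad(1\leq s\leq n-1),\qquad d_V\beta_{n-1}=0 .
\]
Hence $\beta_0+\dots+\beta_{n-1}$ is a closed form on some $\cR^p$. By Proposition
\ref{P:formal}, $\cR^p\to M$ is a homotopy equivalence, so this form is the sum of a
closed form on $M$ and an exact form. Its component of type $(n-1,0)$ shows that
$\tilde\Psi$ is the sum of a divergence-free vector field on $M$ and a trivial current.
This proves the existence of the decomposition.

Finally, suppose that $\Psi[\xi]+\Psi_0$ is trivial, where
$\xi\in\fk_0\otimes\Gamma$ and $\Psi_0$ is basic and divergence-free. Evaluation at
$A=0$ shows that the form dual to $\Psi_0$ is exact. On $J^\infty$ we have
$\Psi[\xi]^i+\Psi_0^i=D_j\Lambda^{ij}+\cB^iE$. By \eqref{E:stress}, the operator
$\cC'=\langle\iota_\xi F,\cdot\,\rangle-D_i\cB^i$ annihilates $E$ on $J^\infty$.
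Linearizing gives $\cC'L=0$ on $\cR$, so $\cC'=\cN'\dv$ by Proposition
\ref{P:ops}(iii). Applying the adjoints to $1$, we get
$\iota_\xi F=-\nabla(\cN'^*1)$. By Corollary \ref{C:main}(ii), $\xi=0$.
\end{proof}

\appendix
\section{}\label{A:appendix}

Here we derive the formulas stated at the end of Section \ref{S:prelim}. We write
$\Box=\nabla^j\nabla_j$.

\begin{proof}[Proof of Proposition \ref{P:comm}]
Write $\Op(q)=q^I\nabla_I$, where $I$ is a multi-index of length $p$. Then
\[
[\Box,\Op(q)]=2(\nabla^jq^I)\nabla_j\nabla_I+(\Box q^I)\nabla_I+q^I[\Box,\nabla_I].
\]
The first term is $\Op(2k^j\nabla_jq)+O(p-1)$. The other two are $O(p)$, and so is
$[W-\Box,\Op(q)]$. This proves the first claim.

Now let $q$ be basic and $\Gamma$-valued. Then $\Box q$ is basic. Up to $O(0)$, and up
to first order terms whose coefficients are components of the Riemann tensor,
\[
[\Box,\nabla_j]=\nabla^l[\nabla_l,\nabla_j]+[\nabla^l,\nabla_j]\nabla_l
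=2(\ad F_{lj})\nabla^l .
\]
By the Leibniz rule, the symbol of degree $p$ of $q^I[\Box,\nabla_I]$ is
$2(\partial q/\partial k_j)\,k^l\ad F_{lj}$ plus a basic term. The Ricci term of $W$
contributes another basic term.

The remaining part of $r$ is linear in $F$, so we may compute it for $F=f\otimes u$.
We include the term $2[F_{ij},\cdot\,]$ of $W$ and use that $q$ commutes with $\ad u$.
The result is
\[
2\Bigl(-(fk)_j\frac{\partial q}{\partial k_j}(k,a)+fq(k,a)-q(k,fa)\Bigr)\circ\ad u .
\]
Since $b\cdot fq=-(fb)\cdot q$, its transverse part is $-2(f\cdot q^\perp)\circ\ad u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:formulas}]
(i) Since $\Gamma$ commutes with $L$, we may assume that $\xi$ is an ordinary vector
field. The expression $E$ is natural in the pair $(g,A)$. Hence
$\mathcal L_\xi E=L(\mathcal L_\xi A)+\delta_hE$, where $\delta_h$ denotes the variation
of the metric in the direction $h=\mathcal L_\xi g$. As
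$\mathcal L_\xi A=\iota_\xi F+\nabla(\xi^jA_j)$, we get $L\iota_\xi F=-\delta_hE$ on
$\cR$. In coordinates,
\[
|g|^{1/2}E^i=(\partial_j+\ad A_j)\bigl(|g|^{1/2}g^{jl}g^{im}F_{lm}\bigr).
\]
The formula follows from $\delta_hg^{ij}=-h^{ij}$ and
$\delta_h|g|^{1/2}=\frac12h_l{}^l|g|^{1/2}$.

(ii) By the Bianchi identity, $\dv Y_\omega=\frac12(D^i\omega_{ijl})F^{jl}$. So
$\nabla\dv Y_\omega$ belongs to the omitted terms. The Bianchi identity and $E=0$ also
give
\[
\Box F_{jl}=-\nabla^m\nabla_jF_{lm}-\nabla^m\nabla_lF_{mj}=2[F_{jm},F_l{}^m]+\cdots,
\]
where the dots stand for contractions of the Riemann tensor with $F$. Now use
\eqref{E:W}.

(iii) Put $\phi=Y_\epsilon$, so that $Y_\omega=T\phi$. The field equations and the
Bianchi identity say that $\nabla_j\phi_i$ is symmetric and trace-free. Hence
\[
L(T\phi)_i=\nabla^j\bigl((\nabla_jT)\phi_i-(\nabla_iT)\phi_j\bigr)+[T\phi^j,F_{ji}].
\]
As $\nabla T$ has order zero, the only term here that is not of order one is
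$(\nabla^jT)\nabla_j\phi_i$.

(iv) Put $Z=\Theta A+v$. From $(dA)_{ji}=F_{ji}-[A_j,A_i]$ we obtain
\[
\nabla_jZ_i-\nabla_iZ_j=\Theta F_{ji}+B(A_j,A_i)+U_jA_i-U_iA_j+(dv)_{ji}.
\]
On $\cR$ we also have
\[
\nabla^j(\Theta F_{ji})+[Z^j,F_{ji}]=(\nabla^j\Theta+\ad Z^j)F_{ji}
=U^jF_{ji}+B(A^j,F_{ji}).
\]
Substituting both in \eqref{E:L} completes the proof.
\end{proof}

\end{document}
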